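# One-Electron Spectral Weight of Doped Mott Insulators to All Orders in the Static Gauge Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum to all orders the static gauge field corrections to the electron spectral weight of the 2D slave boson theory, in the scaling region near the spinon Fermi surface. The weight is bounded and smooth at every coupling, and the low energy singularity reported in second order perturbation theory is absent. For dilute holons the gauge field can only lower the mean field peak. We find the second order correction in closed form. We also prove that at strong coupling the line shape becomes a Gaussian of width $v_F\sqrt{T/8\pi\chi}$, independent of the holon mass.

## I. Introduction

Photoemission from the cuprates shows a large electron Fermi surface (EFS), which a theory of the doped Mott insulator has to explain. In the gauge theory of the $t$-$J$ model [1,2] the electron is composed of a spinon and a holon, both coupled to an internal gauge field. Without that field, the spectral weight is an incoherent background plus a peak whose weight is the doping $\delta$ and whose width is $v_F\sqrt{m_BT}$. There is no sharp EFS [2,3].

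The static part of the gauge field is a random flux of strength $\Gamma=T/\chi$, where $\chi$ is the spinon diamagnetic susceptibility. Path integral estimates associate with it the rate $\tau_{\rm in}^{-1}\approx(\Gamma^2v_F^2/m_B)^{1/3}$ [2]. H. C. Lee [4] treated it in second order and reported that the mean field peak is multiplied by
$$1-\frac{\tau_{\rm in}^{-3/2}}{|\epsilon-\mu_B-\xi_{\bf p}|\sqrt T},\tag{1}$$
with a similar factor for the background. No controlled resummation was available, and it was left open whether this term helps to form an EFS.

A single particle in a random flux has been studied by path integral methods [5,6]. The electron Green function has since been treated with straight-line phase factors in several phases of the gauge theory [7], and perturbatively [8]. For the holons alone, simulations show self-retracing world lines at strong flux [9], and the gauge field is known to induce an attraction [10]. The white noise operator and the associated Amperean area have been constructed mathematically [11]. To our knowledge, none of these works controls the electron line shape at general or strong coupling.

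In this paper we obtain such control. The dimensionless coupling and the scaling variable are
$$g=\frac1{8\pi\chi m_B},\qquad y=\frac{\epsilon-\mu_B-\xi_{\bf p}}{v_F}.$$
In the limit $\sqrt{m_BT}\ll p_F$, $T\ll m_Bv_F^2$, we show that the whole spectral weight is smooth in $y$, with bounds independent of $g$. To leading order in the holon density,
$$A(\epsilon,{\bf p})=\frac{2\pi\delta}{v_F}\,(1+e^{-\epsilon/T})\,f(y),\tag{2}$$
where $f$ is a probability density with the following properties:
$$f(y)\le f(0)\le(2\pi m_BT)^{-1/2}\qquad\text{for every }g,\tag{3}$$
$$f(0)=(2\pi m_BT)^{-1/2}\,[\,1-2g\ln2+\dots]\qquad\text{for }g\to0,\tag{4}$$
$$f(y)\to\sqrt{4\chi/T}\;e^{-4\pi\chi y^2/T}\qquad\text{for }g\to\infty.\tag{5}$$
Equation (4) is for a large ultraviolet cutoff. Equation (5) holds in distribution, for the range of cutoffs given in Eq. (17).

## II. Spectral weight near the spinon Fermi surface

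We use the model of Ref. [4] with a static field:
$$H_F=\frac K{2m_F}-\mu_F,\qquad H_B=\frac K{2m_B}-\mu_B,\qquad K=\Pi^2,\qquad \Pi=-i\nabla-{\bf a}.$$
The flux $B=\nabla\times{\bf a}$ is a centered Gaussian field with spectral density $\Gamma$ for $|{\bf k}|<\Lambda$ and zero otherwise. Averages over $B$ are written $\langle\cdot\rangle$. Put $s=1/2m_BT$ and $z=e^{\mu_B/T}<1$. Then $e^{-H_B/T}=ze^{-sK}$ and $g=\Gamma s/4\pi$. For a gauge covariant operator, $\overline{\rm tr}\,X=\langle X(0,0)\rangle$ is the trace per unit area.

Take ${\bf p}$ along the first axis and write $v_F=|{\bf p}|/m_F$, so that
$$H_F^{\bf p}\equiv e^{-i{\bf p\cdot r}}H_Fe^{i{\bf p\cdot r}}=\xi_{\bf p}+v_F\Pi_1+K/2m_F .$$
In a given field the particles are free. The sum of all self-energy and vertex diagrams is therefore
$$A(\epsilon,{\bf p})=2\pi\int[n_F(E)+n_B(E')]\,\delta(\epsilon-E+E')\,dS(E,E').\tag{6}$$
Here $dS=\overline{\rm tr}\,[dP_F(E)\,dP_B(E')]\ge0$, and $P_F$, $P_B$ are the spectral projections of $H_F^{\bf p}$, $H_B$. The term of order $\Gamma$ is the sum of the five diagrams of Ref. [4].

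We take two limits at fixed $T,m_B,z,\Gamma,\Lambda$. First $m_F\to\infty$ at fixed $v_F$ and $\xi_{\bf p}$, which removes the curvature of the spinon band. Then $v_F\to\infty$ at fixed $\epsilon$ and $y$. Convergence is meant after integration against a continuous, compactly supported function of $(\epsilon,y)$. The factor (1) equals $1-8\pi g\sqrt{m_BT}/|y|$, so it would survive both limits unchanged.

In the first limit $H_F^{\bf p}\to\xi_{\bf p}+v_F\Pi_1$ on $C_c^\infty$, which is a core for $\Pi_1$. The corresponding unitary groups therefore converge strongly. By the diamagnetic inequality, $e^{-sK}$ times the indicator of a unit cell is trace class, with a bound independent of the field. Hence the Fourier transform of the finite measure $e^{-E'/T}dS$ converges pointwise, and the measure converges weakly.

On the support of the delta function, the bracket in Eq. (6) equals
$$w_\epsilon(E')=n_F(\epsilon+E')+n_B(E').$$
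This is $O(e^{-E'/T})$, so the limit can be taken in Eq. (6). The delta function then sets $y=k-(E'+\mu_B)/v_F$, where $k$ is the spectral variable of $\Pi_1$. Dominated convergence gives the second limit,
$$v_FA(\epsilon,{\bf p})\to\int dx\,e^{ixy}\;\overline{\rm tr}\,[e^{-ix\Pi_1}w_\epsilon(H_B)].\tag{7}$$
The operator $e^{-ix\Pi_1}$ is a translation carrying a straight Wilson line. The fast spinon thus measures the kinetic momentum of the holon, as in the impulse approximation of deep inelastic scattering. For the $n_B$ term, the same argument gives Eq. (7) in the single limit $p_F\to\infty$ at fixed masses.

To first order in $z$ we have $w_\epsilon(H_B)=z(1+e^{-\epsilon/T})e^{-sK}$ and $\delta=zZ(s)$, where $Z(s)=\overline{\rm tr}\,e^{-sK}$. Since $K\ge0$, the remainder has relative total weight $O(z)$ at fixed $\epsilon$, uniformly in $g$ and $\Lambda$. This gives Eq. (2), with
$$f(y)=\int\frac{dx}{2\pi}e^{ixy}F(x),\qquad F(x)=\frac{\overline{\rm tr}\,[e^{-ix\Pi_1}e^{-sK}]}{Z(s)}.\tag{8}$$

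The Feynman–Kac formula and the Gaussian average give
$$Z(s)F(x)=\frac{e^{-x^2/4s}}{4\pi s}\,\mathbb E_x\,e^{-\Gamma\mathcal A/2},\qquad \mathcal A=\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\frac{|{\bf J}({\bf k})|^2}{k^2}.\tag{9}$$
Here $\mathbb E_x$ averages over Brownian bridges ${\bf X}$ with generator $\nabla^2$ and duration $s$, from $0$ to $(x,0)$. The current ${\bf J}=\oint e^{i{\bf k\cdot X}}d{\bf X}$ is that of the bridge closed by its chord. In particular $F$ is positive and even, and $Z(s)\le1/4\pi s$.

## III. Static gauge field corrections

### A. Arbitrary coupling

We first show that, for ${\rm Re}\,\zeta>0$,
$$\big|\overline{\rm tr}\,[e^{-ix\Pi_1}e^{-\zeta K}]\big|\le Z({\rm Re}\,\zeta)\,\exp\Big(-\frac{x^2}4{\rm Re}\frac1\zeta\Big).\tag{10}$$
Following Davies [12], conjugate by $e^{\lambda r_1}$ with $\lambda$ real. This leaves the diagonal of a kernel unchanged and replaces $\Pi_1$ by $\Pi_1+i\lambda$. The trace becomes
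$$e^{\lambda x}\,\overline{\rm tr}\,[e^{-ix\Pi_1}e^{-R-iR'}],$$
where $R$ and $R'$ are self-adjoint and $R+iR'=\zeta(K+2i\lambda\Pi_1-\lambda^2)$. Explicitly,
$$R={\rm Re}\,\zeta\,\Big[\Big(\Pi_1-\lambda\frac{{\rm Im}\,\zeta}{{\rm Re}\,\zeta}\Big)^2+\Pi_2^2\Big]-\frac{\lambda^2|\zeta|^2}{{\rm Re}\,\zeta}.$$

By Hölder's inequality, the trace norm of $(e^{-R/n}e^{-iR'/n})^n$ is at most $\overline{\rm tr}\,e^{-R}$. By the Trotter formula and lower semicontinuity, the same holds for $e^{-R-iR'}$ (the matrix version is in Ref. [13]). The constant shift of $\Pi_1$ is a pure gauge, so
$$\overline{\rm tr}\,e^{-R}=Z({\rm Re}\,\zeta)\,e^{\lambda^2|\zeta|^2/{\rm Re}\,\zeta}.$$
Minimizing over $\lambda$ proves Eq. (10).

Taking $\zeta=s$ gives
$$0<F(x)\le e^{-m_BTx^2/2}.\tag{11}$$
The right side is the mean field value. Therefore $f$ is entire, is largest at $y=0$, and satisfies Eq. (3).

The occupation factors can also be kept in full, using $n_B(H_B)=\sum_{n\ge1}z^ne^{-nsK}$ and
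$$n_F(\epsilon+H_B)=\frac12\int\frac{du}{\cosh\pi u}\,(ze^{-\epsilon/T})^{\frac12+iu}\,e^{-(\frac12+iu)sK}.$$
By Eq. (10), the modulus of the trace in Eq. (7) is at most
$$\sum_{n\ge1}\frac{z^n}{4\pi ns}e^{-x^2/4ns}+\frac{(ze^{-\epsilon/T})^{1/2}}{4\pi s}\int\frac{du}{\cosh\pi u}\,e^{-x^2/[2s(1+4u^2)]}.\tag{12}$$
This decays faster than any power of $x$ and contains neither $\Gamma$ nor $\Lambda$. For every $z<1$, the peak and the background are thus infinitely differentiable in $y$, with bounds uniform in the coupling and the cutoff.

### B. Weak coupling

Expanding Eq. (9),
$$F(x)=e^{-x^2/4s}\Big[1-\frac\Gamma2\Delta(x)+O(\Gamma^2)\Big],\qquad \Delta(x)=\mathbb E_x\mathcal A-\mathbb E_0\mathcal A.\tag{13}$$
Current conservation gives $|{\bf J}|^2/k^2=|J_2|^2/k_1^2$, and the chord does not contribute to $J_2$. Parametrize the bridge by $u\in[0,1]$. Then
$$J_2=\frac1{ik_2}\int e^{ik_1X_1}\,d(e^{ik_2X_2}),$$
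with $X_1$ and $X_2$ independent.

Put $w=|u-u'|$, $\sigma=sw(1-w)$ and $r(w)=e^{-k_2^2\sigma}$. The two-time correlations of $e^{ik_1X_1}$ and $e^{ik_2X_2}$ are $e^{ik_1x(u-u')-k_1^2\sigma}$ and $r(w)$, respectively. Also
$$\partial_u\partial_{u'}r=-r''(w)-2r'(0)\,\delta(u-u'),$$
and the contact term cancels in $\Delta$. Hence
$$\Delta(x)=2\int_0^1dw\,(1-w)\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\,\frac{1-\cos k_1xw}{k_1^2}\,e^{-k^2\sigma}\,\big[2s+s^2k_2^2(1-2w)^2\big].\tag{14}$$

The integrand is nonnegative, so we may let $\Lambda\to\infty$ by monotone convergence. The $k_2$ integral, with measure $dk_2/2\pi$, gives $(4\pi\sigma)^{-1/2}s/[2w(1-w)]$. After two derivatives in $x$, the $k_1$ integral gives $w^2(4\pi\sigma)^{-1/2}e^{-x^2w^2/4\sigma}$. Substituting $q=w/(1-w)$,
$$\Delta''(x)=\frac1{4\pi}\int_0^\infty dq\,\frac{e^{-qx^2/4s}}{1+q}=\frac{e^{x^2/4s}}{4\pi}E_1\Big(\frac{x^2}{4s}\Big),\qquad\Delta(0)=\Delta'(0)=0,\tag{15}$$
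where $E_1$ is the exponential integral. At large $x$, $\Delta\simeq|x|\sqrt{\pi s}/4$. The second order correction to $f$ is therefore entire in $y$.

For the peak height, average Eq. (14) over $x$ with the normalized weight $(4\pi s)^{-1/2}e^{-x^2/4s}$. This replaces the cosine by $e^{-sk_1^2w^2}$ and gives
$$\frac s{2\pi}\int_0^1\frac{dw}w\Big[(1-w)^{-1/2}-1\Big]=\frac{s\ln2}\pi.\tag{16}$$
Multiplication by $\Gamma/2$ yields $2g\ln2$, which is Eq. (4).

### C. Strong coupling

A holon of density $\rho=|\psi|^2$ gives the gauge field a Meissner mass. The resulting free energy contains a term $-\int\rho\ln\rho$, of the kind familiar from Refs. [10,14], and this term traps the holon. We now prove that the trapped state determines the line shape. The strategy is related to that used for the strongly coupled polaron [15].

Choose the unit of length so that $\Gamma=4\pi$ and $s=g$. We assume
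$$s\to\infty,\qquad\Lambda^2/s\to\infty,\qquad L\equiv\ln\Lambda\le s^{1/100}.\tag{17}$$
In the original units it suffices that $g\to\infty$ with $\Lambda^2/m_BT\gg g^2$ and $\ln(\Lambda^2/m_BT)\le g^{1/100}$.

Fix $x$. Constants $C$ are independent of $s$ and $\Lambda$, and $\psi$ is always normalized. Define
$$c_\Lambda=\ln\frac{\Lambda^2}{8\pi s}+1,\qquad e_*=c_\Lambda+2+\ln\pi .$$
Let $K_\Omega$ be the Dirichlet operator on a square $\Omega$ of side $s^4$, and let $Z_\Omega=\langle{\rm tr}\,e^{-sK_\Omega}\rangle$.

**1. Lower bound on $Z_\Omega$.** Take a real, smooth $\psi$ compactly supported in a fixed square $Q$. In any gauge, Peierls' inequality gives
$${\rm tr}\,e^{-sK_\Omega}\ge\exp\Big(-s\|\nabla\psi\|^2-s\int\rho|{\bf a}|^2\Big).$$
Split ${\bf a}$ into independent parts ${\bf a}'$ and ${\bf a}''$, with $k$ below and above $\alpha\sqrt s$, where $\alpha$ is small. Let $\Sigma'$ and $\Sigma''$ be the covariances of $\psi{\bf a}'$ and $\psi{\bf a}''$. Then
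$$\langle e^{-s\int\rho|{\bf a}|^2}\rangle=\det(1+2s\Sigma'+2s\Sigma'')^{-1/2}\ge\big[\det(1+2s\Sigma')\det(1+2s\Sigma'')\big]^{-1/2}.$$

For ${\bf a}'$, use the gauge in which its stream function vanishes on $\partial Q$. Then $\int_Q|{\bf a}'|^2=\sum B_n^2/\lambda_n$, where $\lambda_n\ge n/C$ are the Dirichlet eigenvalues of $Q$ and $B_n$ are the components of $\nabla\times{\bf a}'$ along the eigenfunctions. We have $\langle B_n^2\rangle\le\Gamma$ and $\sum\langle B_n^2\rangle\le C\alpha^2s$. Hadamard's inequality, with the sum split at $n=\alpha s$, gives
$$\ln\det(1+2s\Sigma')\le\sum_n\ln\big(1+Cs\langle B_n^2\rangle/n\big)\le Cs\,\alpha\ln(1/\alpha).$$

For ${\bf a}''$, put $G(t)=t-\ln(1+t)$. Then
$$\ln\det(1+2s\Sigma'')=2s\ln\frac{\Lambda^2}{\alpha^2s}-{\rm tr}\,G(2s\Sigma'').$$
Since $G$ is increasing, removing the modes above $N\sqrt s$ lowers the last trace. For the remaining operator we have the Szegő limit
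$$s^{-1}{\rm tr}\,G\to\int d^2r\int_{\alpha<k<N}\frac{d^2k}{(2\pi)^2}\,G(8\pi\rho/k^2).$$
This holds for powers by direct calculation, and for $G$ by polynomial approximation of $G(t)/t$. As $N\to\infty$, the right side tends to at least $2\int\rho\,[\ln(8\pi\rho/\alpha^2)-1]$. Thus
$$(2s)^{-1}\ln\det(1+2s\Sigma'')\le c_\Lambda-\int\rho\ln\rho+o(1).$$

Now let $\alpha\to0$, and let $\psi$ approach $\pi^{-1/2}e^{-r^2/2}$, for which $\|\nabla\psi\|^2-\int\rho\ln\rho=2+\ln\pi$. We obtain
$$Z_\Omega\ge e^{-s[e_*+o(1)]}.\tag{18}$$

**2. Reduction to a box and to typical fields.** Let $X=\cos x\Pi_1$, compressed to $\Omega$. The quantity $\langle{\rm tr}\,Xe^{-sK_\Omega}\rangle$ is given by Eq. (9), with each path weighted by the area of the set of translations that place it inside $\Omega$. This area is $|\Omega|\,[1+O(s^{-2})]$ for paths of diameter below $s^2$. The other paths have probability at most $Ce^{-s^3/C}$, which is negligible by Eq. (18). Hence
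$$F(x)=\langle{\rm tr}\,Xe^{-sK_\Omega}\rangle/Z_\Omega+o(1).\tag{19}$$

Let $\tilde P$ be the distribution of $B$ reweighted by ${\rm tr}\,e^{-sK_\Omega}/Z_\Omega$. This weight is a positive superposition of phases $e^{i\Phi}$ with $\Phi$ linear in $B$. For any real linear functional $\ell$ of $B$,
$$|\langle e^{\ell+i\Phi}\rangle|=e^{\langle\ell^2\rangle/2}\langle e^{i\Phi}\rangle .$$
It follows that $\int e^\ell d\tilde P\le e^{\langle\ell^2\rangle/2}$. This is Gaussian domination, in the spirit of Ref. [16].

In the Coulomb gauge write ${\bf a}={\bf a}_L+{\bf a}_M+{\bf b}$, where

- ${\bf a}_L$ contains the modes $k<s^{1/4}$;
- ${\bf a}_M$ contains the modes $s^{1/4}<k<s^{1/4}+s^{1/8}$;
- ${\bf b}$ contains the rest.

From the modes with $k<1$ we subtract their value at the origin, which is a gauge transformation. Let $h$ be the stream function of ${\bf b}$, and let $W({\bf r})$ be the line integral of ${\bf b}$ from ${\bf r}$ to ${\bf r}+(x,0)$.

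On $\Omega$, the variances of ${\bf a}_L$ and ${\bf b}$ are $O(L)$. Those of ${\bf a}_M$, $h$ and $W$ are $O(s^{-1/8})$, $O(s^{-1/2})$ and $O(s^{-1/4})$, respectively. Their gradients obey the same bounds multiplied by $\Lambda^2$.

Gaussian domination bounds the $n$th moment of a field of variance $\sigma_0^2$ by $(C\sigma_0\sqrt n)^n$. Take $n\approx L$, apply Sobolev's inequality on squares of side $1/\Lambda$, and sum over the squares. Markov's inequality then gives an event $\mathcal G$, with $\tilde P(\mathcal G)\to1$, on which
$$|{\bf a}_L|+|{\bf b}|\le CL,\qquad|{\bf a}_M|+|h|+|W|\le CL\,s^{-1/16}.\tag{20}$$
Summing over dyadic annuli, we may also require these bounds outside $\Omega$, with an extra factor $1+|{\bf r}|/s^4$.

**3. Energy in a typical field.** Put $D=\Pi+{\bf b}$. For $\psi$ supported in $\Omega$,
$$\|\Pi\psi\|^2=\|D\psi\|^2+\int\rho|{\bf b}|^2-2\int{\bf b}\cdot{\rm Im}(\bar\psi\nabla\psi)+2\int\rho\,{\bf b}\cdot({\bf a}_L+{\bf a}_M).$$
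On $\mathcal G$ we have $\|\nabla\psi\|\le\|D\psi\|+CL$. The diamagnetic inequality gives $\|\nabla\rho\|_1\le2\|D\psi\|$. We use five estimates.

- After integration by parts, $|\int{\bf b}\cdot{\rm Im}(\bar\psi\nabla\psi)|=2|\int h\,{\rm Im}(\partial_1\bar\psi\,\partial_2\psi)|\le\sup_\Omega|h|\;\|\nabla\psi\|^2$.
- The term containing ${\bf a}_M$ is $O(L^2s^{-1/16})$.
- The product ${\bf b}\cdot{\bf a}_L$ has no Fourier components below $s^{1/8}$. We may therefore subtract from $\rho$ its convolution with a unit-mass Schwartz kernel of width $s^{-1/8}$ whose spectrum lies below that threshold. The term is then $O(L^2s^{-1/8})\|\nabla\rho\|_1$.
- Let $\bar\rho$ be the average of $\rho$ over cells of side $s^{-1/8}$. By Poincaré's inequality, replacing $\rho$ by $\bar\rho$ in $\int\rho|{\bf b}|^2$ also costs $O(L^2s^{-1/8})\|\nabla\rho\|_1$.
- On $\Omega$, the operators $\cos x\Pi_1$ and $\cos xD_1$ differ in norm by at most $\sup|W|$.

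All errors are $O(L^3s^{-1/16})(1+\|D\psi\|^2)$, and the prefactor tends to zero by Eq. (17). For $|\eta|\le1$ put $H_\eta=K_\Omega+\eta X$. Then, with a nonrandom $c=1-o(1)$,
$$(\psi,H_\eta\psi)\ge c\|D\psi\|^2+\eta\,(\psi,\cos(xD_1)\psi)+\int\bar\rho\,|{\bf b}|^2-o(1).\tag{21}$$

**4. Integrating out ${\bf b}$.** Choose a smooth partition $\sum\theta_j^2=1$ subordinate to squares $Q$ of side $s^{1/8}$. Replacing $H_\eta$ by $\sum\theta_jH_\eta\theta_j$ costs $O(s^{-1/4})$. For $K$ this is the IMS localization formula. For $X$ it follows from
$$1-\sum_j\theta_j({\bf r})\theta_j({\bf r}')=\tfrac12\sum_j[\theta_j({\bf r})-\theta_j({\bf r}')]^2 .$$
To bound the lowest eigenvalue $E_0$ of $H_\eta$, it therefore suffices to consider $\psi$ supported in one square $Q$.

Each $Q$ contains $O(s^{1/2})$ cells. Round the mass in each cell down to a multiple of $1/s$, and call the resulting density $\rho_*\le\bar\rho$. There are only $e^{O(s^{1/2}\ln s)}$ pairs $(Q,\rho_*)$.

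Let $I(\rho_*)$ be the infimum of the first two terms in Eq. (21), taken over all smooth vector potentials in $D$ and all $\psi$ that round to $\rho_*$. This quantity is not random. On $\mathcal G$,
$$E_0\ge\min_{Q,\rho_*}\Big[I(\rho_*)+\int\rho_*|{\bf b}|^2\Big]-o(1).\tag{22}$$

For bounded $V\ge0$ of compact support we claim that
$$\big\langle e^{-\frac12\int V|{\bf b}|^2}\big\rangle\le\exp\Big[-\frac12\int d^2r\int\frac{d^2k}{(2\pi)^2}\ln\Big(1+\frac{\Gamma V({\bf r})}{k^2}\Big)\Big],\tag{23}$$
where ${\bf k}$ runs over the modes of ${\bf b}$. On a large torus these modes are finite in number. Let $P$ project onto them and put $\omega=k^2/\Gamma$. The left side of Eq. (23) is $\det^{-1/2}$, with
$$\ln\det=\int_0^\infty\frac{dt}t\,{\rm tr}_P\big[e^{-t\omega}-e^{-t(\omega+PVP)}\big].$$
Extend $\omega$ to the other modes as $N(1+k^2)$. The min-max principle and the Golden–Thompson inequality give
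$${\rm tr}_P\,e^{-t(\omega+PVP)}\le{\rm tr}\,(e^{-t\omega}e^{-tV}).$$
As $N\to\infty$, the right side tends to ${\rm tr}_P\,e^{-t\omega}$ times the spatial average of $e^{-tV}$. Integrating over $t$ and letting the torus grow proves Eq. (23).

Now take $V=2s\rho_*\le2s^{5/4}$. Adding the missing low modes changes the exponent by $O(s^{3/4}\ln s)$. For every $M>0$,
$$\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\ln\Big(1+\frac{M^2}{k^2}\Big)\ge\frac{M^2}{4\pi}\Big(\ln\frac{\Lambda^2}{M^2}+1\Big).$$
Rounding removes a mass $O(s^{-1/2})$ and changes $\int\bar\rho\ln\bar\rho$ by $O(s^{-1/2}\ln s)$. Jensen's inequality gives $\int\bar\rho\ln\bar\rho\le\int\rho\ln\rho$. Hence, uniformly over all $\rho$ that round to $\rho_*$,
$$\big\langle e^{-s\int\rho_*|{\bf b}|^2}\big\rangle\le\exp\Big(-s\Big[c_\Lambda-\int\rho\ln\rho-o(1)\Big]\Big).\tag{24}$$

**5. The variational problem.** For a normalized function $\phi$ on the line, with unitary Fourier transform $\hat\phi$, the entropic uncertainty relation [17] states
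$$-\int|\phi|^2\ln|\phi|^2-\int|\hat\phi|^2\ln|\hat\phi|^2\ge\ln\pi e .$$
Let $\gamma_c(k)=\sqrt{c/\pi}\,e^{-ck^2}$, and let $\mathcal H$ denote relative entropy. As Carlen observed [18], the relation can be rewritten as
$$c\|\phi'\|^2-\int|\phi|^2\ln|\phi|^2\ge1+\tfrac12\ln\pi c+\mathcal H\big(|\hat\phi|^2\,\big|\,\gamma_c\big).\tag{25}$$

We need a magnetic version in two dimensions. Choose the gauge $D_1=-i\partial_1$, and write $\psi=\sqrt{n(r_2)}\,\phi_{r_2}(r_1)$ with each $\phi_{r_2}$ normalized. The distribution of $D_1$ in the state $\psi$ is $\nu=\int n\,|\hat\phi_{r_2}|^2dr_2$. The diamagnetic and Schwarz inequalities give $\|D_2\psi\|\ge\|(\sqrt n)'\|$.

Apply Eq. (25) to each $\phi_{r_2}$ and to $\sqrt n$, and use the convexity and positivity of $\mathcal H$. For every vector potential,
$$c\|D\psi\|^2-\int\rho\ln\rho\ge2+\ln\pi c+\mathcal H(\nu|\gamma_c).\tag{26}$$
The Gibbs variational principle and Hoeffding's lemma give
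$$\mathcal H(\nu|\gamma_c)+\eta\int\cos(xk)\,d\nu\ge-\ln\int e^{-\eta\cos xk}\gamma_c\,dk\ge\eta\,e^{-x^2/4c}-\frac{\eta^2}2.\tag{27}$$

**6. The line shape.** On $\mathcal G$, a fixed trial function shows that $E_0\le CL^2$. Also ${\rm tr}\,e^{-H_\eta}\le C|\Omega|$. Therefore
$${\rm tr}\,e^{-sH_\eta}\le e^{-(s-1)E_0}\,{\rm tr}\,e^{-H_\eta}\le e^{-sE_0+o(s)}.$$
Insert Eq. (22), bound the largest exponential by the sum over $(Q,\rho_*)$, and apply Eqs. (24), (26) and (27). This gives
$$Y(\eta)\equiv\big\langle1_{\mathcal G}\,{\rm tr}\,e^{-sH_\eta}\big\rangle\le\exp\Big(-s\Big[e_*+\eta\,e^{-x^2/4}-\frac{\eta^2}2-o(1)\Big]\Big).\tag{28}$$

On the other hand, $Y(0)=\tilde P(\mathcal G)Z_\Omega\ge e^{-s[e_*+o(1)]}$. The function $\ln Y$ is convex. By Eq. (19) and $\tilde P(\mathcal G)\to1$, its slope at $\eta=0$ is $-s[F(x)+o(1)]$. Comparing the tangent at zero with Eq. (28),
$$\eta F(x)\ge\eta\,e^{-x^2/4}-\eta^2/2-o(1).$$
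This holds for both signs of $\eta$. Letting $s\to\infty$ and then $\eta\to0$ gives $F(x)\to e^{-x^2/4}$.

By Lévy's continuity theorem, $f$ converges in distribution. Restoring units,
$$A(\epsilon,{\bf p})\to\frac{4\pi\delta}{v_F}\sqrt{\frac\chi T}\,(1+e^{-\epsilon/T})\exp\Big[-\frac{4\pi\chi\,(\epsilon-\mu_B-\xi_{\bf p})^2}{v_F^2T}\Big].\tag{29}$$
Together with Eqs. (11) and (15), this is our main result.

## IV. Discussions

The trapped holon is the Gaussian soliton of the logarithmic Schrödinger equation [19]. Its size is of order $\sqrt{\chi/T}$, and Eq. (29) is the mean field peak with $m_B$ replaced by $1/8\pi\chi$. Free spinons have $\chi=1/12\pi m_F$, which gives $g=3m_F/2m_B$. The estimate $m_F/m_B\sim t/J$ therefore places the cuprates on the strong coupling side.

The EFS question can now be answered in this regime. Equation (6) gives the momentum distribution per spin as $\overline{\rm tr}\,n_F(H_F)+\overline{\rm tr}\,[n_F(H_F^{\bf p})n_B(H_B)]$. The first term does not depend on ${\bf p}$. In the limit of Sec. II, and to leading order in $z$, the second is
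$$\delta\int_{-\infty}^{p_F-|{\bf p}|}f(y)\,dy .$$
By Eq. (3) its slope never exceeds the largest mean field slope at the same doping. At strong coupling the step is wider by a factor $\sqrt g$. The static field therefore does not build an EFS.

Our second order result disagrees with Eq. (1), and Eq. (15) shows where the $t^{3/2}$ law invoked in Ref. [4] belongs. At finite $v_F$, with the spinon band linearized, the Bose term at time $t$ involves the trace in Eq. (10) with $x=v_Ft$ and $\zeta=s-it/2m_B$. Continuing Eq. (15) to this value of $\zeta$ does give $\Delta\propto t^{3/2}$. However, $\Delta$ multiplies the holon propagator, which for $t\gg1/T$ behaves as
$$t^{-1}e^{-m_Bv_F^2/2T}\,e^{-im_Bv_F^2t/2}.$$
The singularity thus lies at $\epsilon-\mu_B-\xi_{\bf p}=m_Bv_F^2/2$, where the holon moves along with the spinon, and its weight is exponentially small. Beyond perturbation theory, the same choice of $x$ and $\zeta$ in Eq. (10) bounds the weight of any sharp pole in this term by $\delta\,e^{-m_Bv_F^2/2T}$.

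These results have limits. The field is static and Gaussian, and the limits of Sec. II are taken before $g\to\infty$. Equation (29) is proved in distribution, not pointwise, and we have not removed the upper bound on $\Lambda$ in Eq. (17). Smoothness holds for all $z<1$, but the line shape (2) is the leading term in the holon density. Since holons attract at strong coupling [10], its range of validity in $\delta$ may be narrow. The degenerate holon liquid of Ref. [9] and the Landau-damped modes remain to be treated.
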